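\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\ZD}{\mathbb{Z}^D}
\newcommand{\AZD}{\mathcal{A}^{\mathbb{Z}^D}}
\newcommand{\gA}{\mathfrak{A}}
\newcommand{\gS}{\mathfrak{S}}
\newcommand{\hA}{\widehat{\mathfrak{A}}}
\newcommand{\uA}{\underline{\mathfrak{A}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\fv}{\mathsf{v}}
\newcommand{\fy}{\mathsf{y}}
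\newcommand{\fz}{\mathsf{z}}
\newcommand{\blam}{{\boldsymbol{\lambda}}}
\newcommand{\Specae}{\mathrm{Spec}_{\mathrm{ae}}}
\newcommand{\SpecQ}{\mathrm{Spec}_{\mathbb{Q}}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\parag}[1]{\paragraph*{\emph{#1}}}

\title{A short proof that dislocations persist in cellular automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi$ be a cellular automaton on $\AZD$ with an invariant subshift $\gA$. A \emph{dislocation} is a pair of $\gA$-admissible domains on which some eigenfunction of $\gA$ has different phases. Pivato proved that $\Phi$ conserves the ratio of these phases, even when the eigenvalue is irrational or the eigenfunction is discontinuous. We give a short proof. The ratio can be computed from lattice translations which bring one domain into register with the other, and the same translations still do so after $\Phi$ is applied. The only outside result needed for this argument is the Baire Category Theorem. We also remove an auxiliary condition from the original statement, and show that its asserted invariance is false.
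\end{abstract}

Many cellular automata organize their configurations into regular domains, whose boundaries move about but do not heal. Grassberger \cite{Gra} saw this in the elementary automaton ECA \#18, and Eloranta and Nummelin \cite{EN} proved that a boundary in that automaton performs a random walk. Pivato \cite{P} explained the survival of such boundaries by spectral theory. To two domains he attached a \emph{displacement}, which is a character of the group of eigenvalues of the background subshift, and he proved that the automaton conserves it. The main theorem of \cite{P}, and its last, does this for \emph{projective dislocations}, where the eigenfunctions need not be locally determined, or even continuous.

A proof of this theorem has to answer three questions:
\begin{enumerate}
\item Which domains have a well-defined phase at all times, and why are such domains typical?
\item Why is the ratio of two phases a character, independent of the chosen eigenfunctions?
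\item Why is this ratio conserved, when the eigenvalue equation for $\Phi$ holds only generically?
\end{enumerate}
We answer question \#1 with one explicit condition: it is enough that every admissible block occurs in the domain. We answer questions \#2 and \#3 with one formula,
\[
\delta(\blam)\quad=\quad\lim_{k\to\infty}\blam^{\fv_k},
\]
where $(\fv_k)$ is any sequence of translations which make the two domains compatible on larger and larger windows. The right side is multiplicative in $\blam$ and mentions no eigenfunction. It is conserved because $\Phi$ commutes with translations.

In \S\ref{S:domains} we describe typical domains. The main theorem is Theorem \ref{main}, in \S\ref{S:proj}. It contains the theorem of \cite{P}, apart from one auxiliary clause which is false as printed; Remarks \ref{compare} and \ref{side} give the exact comparison. The easier case of \emph{rational} dislocations has a different transitivity hypothesis, so we include it in \S\ref{S:rat}. The proof of Theorem \ref{main} does not depend on it.

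\parag{Background:}
The proof in \cite[\S3.2]{P} has three preparatory stages.
\begin{itemize}
\item[\textbf{(a)}] Eigenspaces are shown to be one-dimensional, by a theorem of Keynes and Robertson \cite{KR}.
\item[\textbf{(b)}] The spectrum is shown to be countable, using a group rotation and the separability of its $L^2$ space. This is used to build an invariant comeager set $\uA$ on which all the eigenvalue equations hold exactly.
\item[\textbf{(c)}] Successive intersections, over iterates, shifts, tolerances, eigenvalues and radii, give a comeager subset of $\uA$ on which a domain determines its phase.
\end{itemize}
We need neither \textbf{(a)} nor \textbf{(b)}. In particular we do not need $\Phi$-preimages of comeager sets to be comeager, which \textbf{(b)} uses without proof. The category argument in \textbf{(c)} is replaced by a single intersection over blocks. We keep Pivato's definitions, and his observation that a block on which an eigenfunction is nearly constant nearly fixes the phase.

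The other ingredients also have precedents. Huang and Ye \cite{HY} and Keller \cite{Kel} study generic eigenfunctions and factors on the set of points with dense orbit, and our condition on blocks localizes that set to a domain. Testing eigenvalues against return times is classical (see e.g.\ Host \cite{Host}), and the vectors $\fv_k$ are analogous to the Burgers vectors of crystallography. Among related works on defects, \cite{P2} constructs cohomological and homotopical invariants, and \cite[\S2.5]{HS} simplifies Pivato's formalism for one-dimensional particles. We know of no other proof of the projective theorem.

\subsubsection*{Preliminaries \& Notation}

Fix a finite alphabet $\mathcal{A}$ and a dimension $D\geq1$, and let $\N:=\{0,1,2,\ldots\}$. We write $|\fz|$ for the maximum norm on $\ZD$, and put $\B(\fy,R):=\{\fz\ ;\ |\fz-\fy|\leq R\}$ and $\B(R):=\B(0,R)$. For $\Y\subseteq\ZD$, let
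\[
\Y(R)\quad:=\quad\{\fy\ ;\ \B(\fy,R)\subseteq\Y\},\qquad\text{so that}\quad \Y(R)(S)=\Y(R+S).
\]
The restriction of $\ba\in\AZD$ to $\Y$ is $\ba_\Y$. We write ``$\bx_k\to\ba$ on $\Y$'' if, at each site of $\Y$, the configuration $\bx_k$ agrees with $\ba$ for all large $k$.

\parag{Cellular automata:}
The shifts are given by $\sigma^\fv(\ba)_\fz=a_{\fz+\fv}$. Throughout, $\Phi$ is a \emph{cellular automaton of radius $r$}: a shift-commuting self-map of $\AZD$ such that $\Phi(\ba)_\fz$ depends only on $\ba_{\B(\fz,r)}$. Thus
\begin{equation}\label{local}
\bx_k\to\ba\ \text{ on }\Y\qquad\Longrightarrow\qquad\Phi(\bx_k)\to\Phi(\ba)\ \text{ on }\Y(r).
\end{equation}

\parag{Subshifts:}
Throughout, $\gA\subseteq\AZD$ is a nonempty closed shift-invariant set with $\Phi(\gA)=\gA$. An \emph{admissible block} of radius $s$ is a pattern $\bw=\bb_{\B(s)}$ with $\bb\in\gA$. Its \emph{cylinder} is $[\bw]:=\{\bx\in\gA\ ;\ \bx_{\B(s)}=\bw\}$. The block \emph{occurs} in $\ba$ at $\fy$ if $\sigma^\fy(\ba)_{\B(s)}=\bw$, and this occurrence is \emph{inside} $\Y$ if $\fy\in\Y(s)$. A subset of $\gA$ is \emph{comeager} if it contains a countable intersection of dense open sets. Such a set is dense, by the Baire Category Theorem. A property holds \emph{almost everywhere} (a.e.) if it holds on a comeager set.

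\section{Domains and Defects}\label{S:domains}

Say that $\ba\in\AZD$ is \emph{admissible on} $\Y$ if it agrees on $\Y$ with a point of $\gA$. Let $\G_R(\ba)$ be the set of sites $\fz$ such that $\ba$ is admissible on $\B(\fz,R)$. Since $\Phi$ is local and preserves $\gA$,
\begin{equation}\label{erode}
\G_{R+tr}(\ba)\quad\subseteq\quad\G_R(\Phi^t(\ba))\qquad\text{for all }t,R\in\N.
\end{equation}

The following terms are from \cite{P}. A connected component of $\G_R(\ba)$, in the nearest-neighbour graph, is \emph{projective} if it meets $\G_S(\ba)$ for every $S$. If some $\G_R(\ba)$ has two such components, then $\ba$ has a \emph{projective domain boundary}. If there is no $R$ for which $\ba$ is admissible on $\G_R(\ba)$, then $\ba$ has an \emph{essential defect}; in particular $\ba\notin\gA$. A set $\Y$ is \emph{spacious} if every $\Y(R)$ is nonempty, in which case every $\Y(R)$ is spacious too. Finally, $\gA$ is \emph{projectively transitive} if $\bigcup_{\fy\in\Y}\sigma^{-\fy}(\mathfrak{O})$ is dense whenever $\Y$ is spacious and $\mathfrak{O}\subseteq\gA$ is open and nonempty.\footnote{We follow \cite[\S3.2]{P}. In \cite[\S1]{P}, spacious sets are also required to be connected. Our proofs are unchanged under that reading, provided the sets $\Y(R)$ are again spacious, as the proof in \cite{P} assumes. We apply projective transitivity only to these sets and to $\ZD$.}

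We call $\bx\in\gA$ \emph{rich on} $\Y$ if every admissible block occurs in $\bx$ inside $\Y$. The points which are rich on $\ZD$ are exactly those with dense shift orbit.

\begin{lemma}\label{rich}
\textbf{\upshape(a)} If $\bx$ is rich on $\Y$, then $\Phi^t(\bx)$ is rich on $\Y(R)$ for all $t,R\in\N$.

\textbf{\upshape(b)} If $\gA$ is projectively transitive and $\Y$ is spacious, then a.e.\ point of $\gA$ is rich on $\Y$.
\end{lemma}

\begin{proof}
\textbf{(a)} Since $\Phi(\gA)=\gA$, any admissible block has the form $\bw=\Phi^t(\bc)_{\B(s)}$ with $\bc\in\gA$. An occurrence of $\bc_{\B(s+R+tr)}$ in $\bx$ inside $\Y$ gives an occurrence of $\bw$ in $\Phi^t(\bx)$ inside $\Y(R)$.

\textbf{(b)} If $\bw$ has radius $s$, the points in which it occurs inside $\Y$ form the dense open set $\bigcup_{\fy\in\Y(s)}\sigma^{-\fy}[\bw]$. There are only countably many blocks.
\end{proof}

\begin{example}\label{eca}
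ECA \#18 is the radius-one automaton on $\{0,1\}^\Z$ which sends $001$ and $100$ to $1$, and all other triples to $0$. Let $\gS$ be the subshift of sequences whose $1$'s all lie at sites of equal parity. On $\gS$ we have $\Phi(\bx)_z=x_{z-1}+x_{z+1}\bmod2$, so $\Phi(\gS)=\gS$. Two admissible words can be joined by any long run of zeros of suitable parity, so $\gS$ is projectively transitive.\hfill$\diamondsuit$
\end{example}

\section{Dislocations}

Let $\T$ be the unit circle. For $\blam=(\lambda_0;\lambda_1,\ldots,\lambda_D)\in\T^{D+1}$ and $\fz\in\ZD$, put $\blam^\fz:=\lambda_1^{z_1}\cdots\lambda_D^{z_D}$. An \emph{eigenfunction} with \emph{eigenvalue} $\blam$ is a bounded function $f:\gA\to\mathbb{C}$ which is continuous at a.e.\ point, is not a.e.\ zero, and satisfies
\[
f\circ\Phi=\lambda_0f\quad\text{a.e.,}\qquad\text{and}\qquad f\circ\sigma^\fz=\blam^\fz f\quad\text{a.e., for each }\fz\in\ZD.
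\]
If $f$ is continuous, these equations hold everywhere. Let $\Specae$ be the set of eigenvalues. A \emph{character} of a group is a homomorphism into $\T$.

\subsection{Rational Dislocations}\label{S:rat}

Here the argument of \cite[\S3.1]{P} is already short, and we only rearrange it. Assume that $\gA$ is \emph{$(\Phi,\sigma)$-transitive}, meaning that some orbit $\{\Phi^t\sigma^\fz(\bg)\}_{t\in\N,\,\fz\in\ZD}$ is dense. A continuous eigenfunction is then determined by its eigenvalue and its value at $\bg$, and it has constant nonzero modulus.

Let $\Lambda_\rho$ be the group of eigenvalues having an eigenfunction which depends only on the sites in $\B(\rho)$. The \emph{rational} eigenvalues form the group $\SpecQ:=\bigcup_\rho\Lambda_\rho$. (Equivalently, $\blam$ has a continuous eigenfunction and its coordinates are roots of unity. Both conditions say that a continuous eigenfunction takes finitely many values on the dense orbit.)

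Let $\blam\in\Lambda_\rho$, with such an eigenfunction $f$. For $\fy\in\G_\rho(\ba)$, put $\theta_\ba(\fy):=f(\bx)$, where $\bx\in\gA$ is any point agreeing with $\ba$ on $\B(\fy,\rho)$. This is well-defined because $f(\bx)=\blam^{-\fy}f(\sigma^\fy(\bx))$. The ratio
\[
\gamma^\ba_{\fy,\fz}(\blam)\quad:=\quad\theta_\ba(\fy)/\theta_\ba(\fz)
\]
does not depend on $f$. Where it differs from $1$, the configuration $\ba$ has a \emph{rational dislocation}. (We have transposed the indices of \cite[\S3.1]{P} to match those of \cite[\S3.2]{P}.)

\begin{thm}\label{rational}
Let $\gA$ be $(\Phi,\sigma)$-transitive, let $R>\rho$, and let $\Y_1,\Y_2,\ldots$ be the components of $\G_R(\ba)$. Let $\blam$ range over $\Lambda_\rho$.
\begin{itemize}
\item[\textbf{\upshape(a)}] There are characters $\delta_{nm}$ of $\SpecQ$, with $\delta_{n\ell}=\delta_{nm}\delta_{m\ell}$, such that $\gamma^\ba_{\fy,\fz}(\blam)=\delta_{nm}(\blam)$ for all $\fy\in\Y_n$ and $\fz\in\Y_m$. So a dislocation can only occur between different components.
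\item[\textbf{\upshape(b)}] If $\fy,\fz\in\G_{\rho+tr}(\ba)$, then $\gamma^{\Phi^t(\ba)}_{\fy,\fz}(\blam)=\gamma^\ba_{\fy,\fz}(\blam)$.
\item[\textbf{\upshape(c)}] If $\Y_n$ and $\Y_m$ are projective and $\delta_{nm}(\blam)\neq1$, then $\Phi^t(\ba)$ has a rational dislocation and an essential defect for every $t\in\N$.
\end{itemize}
\end{thm}

\begin{proof}
\textbf{(a)} A point of $\gA$ agreeing with $\ba$ on $\B(\fy,R)$ computes $\theta_\ba$ both at $\fy$ and at its neighbours. Hence $\theta_\ba$ is constant on each $\Y_n$. Pick $\fy_n\in\Y_n$. Since eigenfunctions multiply, $\gamma^\ba_{\fy_n,\fy_1}$ is a character of $\Lambda_\rho$. It extends to a character $\chi_n$ of $\SpecQ$ because $\T$ is divisible. Put $\delta_{nm}:=\chi_n/\chi_m$.

\textbf{(b)} If $\bx\in\gA$ agrees with $\ba$ on $\B(\fy,\rho+tr)$, then $\theta_{\Phi^t(\ba)}(\fy)=f(\Phi^t(\bx))=\lambda_0^t\theta_\ba(\fy)$. The same holds at $\fz$.

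\textbf{(c)} Let $\bb:=\Phi^t(\ba)$ and $S\in\N$. Choose $\fy\in\Y_n$ and $\fz\in\Y_m$ in $\G_{S+\rho+tr}(\ba)$. Then $\theta_\bb(\fy)\neq\theta_\bb(\fz)$ by \textbf{(b)}, so $\bb$ is not admissible on $\B(\fy,\rho)\cup\B(\fz,\rho)$. By \eqref{erode}, this union lies in $\G_S(\bb)$.
\end{proof}

\subsection{Projective Dislocations}\label{S:proj}

From now on, $\gA$ is projectively transitive. Let $f$ be an eigenfunction with eigenvalue $\blam$. Call $\bx\in\gA$ \emph{regular} (for $f$) if $f(\sigma^\fz(\bx))=\blam^\fz f(\bx)$ for all $\fz\in\ZD$. The regular points form a shift-invariant comeager set.

Say that $\ba\in\AZD$ is \emph{$f$-legible on} $\Y$ if it is admissible on $\Y$ and, for every $\epsilon>0$, some block $\bw$ with $\diam f([\bw])<\epsilon$ occurs in $\ba$ inside $\Y$. This property depends only on $\ba_\Y$.

\begin{lemma}\label{phase}
\textbf{\upshape(a)} $\Specae$ is a group.

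\textbf{\upshape(b)} If $\ba$ is $f$-legible on $\Y$, then there is a unique number $f(\ba_\Y)$ such that $f(\bx_k)\to f(\ba_\Y)$ for every sequence of regular points with $\bx_k\to\ba$ on $\Y$. This number is nonzero.
\end{lemma}

\begin{proof}
By Lemma \ref{rich}(b), a.e.\ point is regular and has dense shift orbit. So some such point $\bg$ has $f(\bg)\neq0$. On its orbit, $|f|=|f(\bg)|$.

\textbf{(a)} It follows that $|f|=|f(\bg)|$ at every continuity point of $f$. Thus every eigenfunction is a.e.\ nonzero, so products and conjugates of eigenfunctions are eigenfunctions.

\textbf{(b)} Given $\epsilon>0$, let $\bw$ be as in the definition of legibility, occurring at $\fy$. If $\bw$ occurs at $\fy$ in two regular points $\bx$ and $\bx'$, then
\[
|f(\bx)-f(\bx')|\quad=\quad|f(\sigma^\fy(\bx))-f(\sigma^\fy(\bx'))|\quad<\quad\epsilon.
\]
This applies to all late terms of any of the sequences in question, so the sequences $f(\bx_k)$ converge to a common limit. Since $\ba$ is admissible on $\Y$, one such sequence can be chosen in the orbit of $\bg$. Hence the limit has modulus $|f(\bg)|$.
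\end{proof}

We call $f(\ba_\Y)$ the \emph{phase} of $\ba$ on $\Y$. Taking a constant sequence shows that $f(\bx)=f(\ba_\Y)$ for every regular $\bx$ extending $\ba_\Y$. This is the Extension Property of \cite{P}.

A \emph{slip sequence} for $(\ba;\Y,\W)$ is a sequence $(\fv_k)$ in $\ZD$ for which there are points $\bx_k\in\gA$ with
\begin{equation}\label{slipdef}
\sigma^{\fv_k}(\bx_k)\to\ba\ \text{ on }\Y\qquad\text{and}\qquad\bx_k\to\ba\ \text{ on }\W.
\end{equation}
One exists whenever $\ba$ is admissible on $\Y$ and on $\W$. Indeed, if $\bg$ has dense shift orbit, choose $\fy_k$ and $\fz_k$ so that $\sigma^{\fy_k}(\bg)\to\ba$ on $\Y$ and $\sigma^{\fz_k}(\bg)\to\ba$ on $\W$, and take $\fv_k:=\fy_k-\fz_k$ and $\bx_k:=\sigma^{\fz_k}(\bg)$.

\begin{lemma}\label{slip}
If $\ba$ is $f$-legible on $\Y$ and on $\W$, then every slip sequence for $(\ba;\Y,\W)$ satisfies
\[
\lim_{k\to\infty}\blam^{\fv_k}\quad=\quad f(\ba_\Y)/f(\ba_\W).
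\]
\end{lemma}

\begin{proof}
Regular points are dense, so we may replace $\bx_k$ by a regular point which agrees with it on $\B(k+|\fv_k|)$. This preserves \eqref{slipdef}. Now $f(\sigma^{\fv_k}(\bx_k))=\blam^{\fv_k}f(\bx_k)$. Let $k\to\infty$ and apply Lemma \ref{phase}(b) on both sides.
\end{proof}

Fix an eigenfunction $f_\blam$ for each $\blam\in\Specae$. For spacious $\Y$, define
\[
\hA(\Y)\ :=\ \{\bx\in\gA\ ;\ \Phi^t(\bx)\text{ is $f_\blam$-legible on }\Y(R),\text{ for all }t,R\in\N\text{ and }\blam\in\Specae\}.
\]

\begin{lemma}\label{good}
\textbf{\upshape(a)} $\hA(\Y)$ contains every point which is rich on $\Y$, so it is comeager. If every $f_\blam$ is continuous, then $\hA(\Y)=\gA$.

\textbf{\upshape(b)} $\hA(\Y)$ is mapped into itself by $\Phi$ and by all shifts. It increases with $\Y$, and $\hA(\Y(S))=\hA(\Y)$ for all $S\in\N$.
\end{lemma}

\begin{proof}
\textbf{(a)} A large central block $\bw$ of a continuity point of $f$ has $\diam f([\bw])<\epsilon$. So richness implies legibility for every eigenfunction at once, and Lemma \ref{rich} applies. If $f$ is continuous, then it is uniformly continuous, and every large admissible block will do.

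\textbf{(b)} Invariance under $\Phi$ is part of the definition. A block occurring in $\bx$ inside $\Y(R+|\fz|)$ occurs in $\sigma^\fz(\bx)$ inside $\Y(R)$, which gives shift invariance. The last two claims hold because legibility of a point of $\gA$ passes to larger sets, and $\Y(S)(R)=\Y(S+R)\subseteq\Y(R)$.
\end{proof}

For spacious sets $\Y_1,\ldots,\Y_N$, let $\hA(\Y_1,\ldots,\Y_N)$ be the set of $\ba\in\AZD$ which agree on each $\Y_n$ with some point of $\hA(\Y_n)$. The \emph{displacement matrix} of such an $\ba$ has entries
\[
\delta_{nm}(\blam)\quad:=\quad f_\blam(\ba_{\Y_n})/f_\blam(\ba_{\Y_m}),\qquad\blam\in\Specae.
\]
If $\delta_{nm}\not\equiv1$, then $\ba$ has a \emph{projective dislocation} between $\Y_n$ and $\Y_m$.

\begin{thm}\label{displacement}
Let $\gA$ be projectively transitive, and let $\ba\in\hA(\Y_1,\ldots,\Y_N)$.
\begin{itemize}
\item[\textbf{\upshape(a)}] Each $\delta_{nm}$ is a character of $\Specae$, and $\delta_{n\ell}=\delta_{nm}\delta_{m\ell}$. All choices of eigenfunctions for which $\delta_{nm}$ is defined give the same character.
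\item[\textbf{\upshape(b)}] If $\delta_{nm}\not\equiv1$, then there is no $R$ for which $\ba$ is admissible on $\Y_n(R)\cup\Y_m(R)$. In particular, $\ba$ has an essential defect.
\item[\textbf{\upshape(c)}] If $\blam\in\Lambda_\rho$, $\fy\in\Y_n(\rho)$ and $\fz\in\Y_m(\rho)$, then $\delta_{nm}(\blam)=\gamma^\ba_{\fy,\fz}(\blam)$.
\end{itemize}
\end{thm}

\begin{proof}
Let $(\fv_k)$ be a slip sequence for $(\ba;\Y_n,\Y_m)$. By Lemma \ref{slip}, $\delta_{nm}(\blam)=\lim_k\blam^{\fv_k}$ for all $\blam$.

\textbf{(a)} This limit lies in $\T$, is multiplicative in $\blam$, and does not involve $f_\blam$. The identity $\delta_{n\ell}=\delta_{nm}\delta_{m\ell}$ is immediate from the definition.

\textbf{(b)} The sequence $(\fv_k)$ is also a slip sequence for $(\ba;\Y_n(R),\Y_m(R))$, and $\ba$ is legible on both of these sets. If $\ba$ were admissible on their union, the zero sequence would be another slip sequence, and Lemma \ref{slip} would give $\delta_{nm}\equiv1$. The defect is essential because this union lies in $\G_R(\ba)$.

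\textbf{(c)} By \textbf{(a)} we may use an eigenfunction $f$ which depends only on $\B(\rho)$. Every point is then regular, so $f(\ba_{\Y_n})=f(\bx)=\theta_\ba(\fy)$ for any $\bx\in\gA$ extending $\ba_{\Y_n}$. The same holds for $\Y_m$ and $\fz$.
\end{proof}

We come to the main theorem.

\begin{thm}\label{main}
Let $\Phi$ be a cellular automaton of radius $r$, and let $\gA=\Phi(\gA)$ be a projectively transitive subshift. Let $\Y_1,\ldots,\Y_N$ be spacious, and put $\Y'_n:=\Y_n(r)$. Let $\ba\in\hA(\Y_1,\ldots,\Y_N)$ and $\ba':=\Phi(\ba)$.
\begin{itemize}
\item[\textbf{\upshape(a)}] $\ba'\in\hA(\Y'_1,\ldots,\Y'_N)$.
\item[\textbf{\upshape(b)}] The displacement matrix $[\delta'_{nm}]$ of $\ba'$ on $\Y'_1,\ldots,\Y'_N$ equals that of $\ba$ on $\Y_1,\ldots,\Y_N$.
\end{itemize}
Hence, if $\ba$ has a projective dislocation, then every $\Phi^t(\ba)$ has one, and has an essential defect.
\end{thm}

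\begin{proof}
\textbf{(a)} Suppose $\ba$ agrees on $\Y_n$ with $\bx\in\hA(\Y_n)$. Then $\ba'$ agrees on $\Y'_n$ with $\Phi(\bx)$, which lies in $\hA(\Y_n)=\hA(\Y'_n)$ by Lemma \ref{good}(b).

\textbf{(b)} Let $(\fv_k)$ be a slip sequence for $(\ba;\Y_n,\Y_m)$, with points $\bx_k$ as in \eqref{slipdef}. Since $\Phi$ commutes with shifts, \eqref{local} gives
\[
\sigma^{\fv_k}(\Phi(\bx_k))\to\ba'\ \text{ on }\Y'_n\qquad\text{and}\qquad\Phi(\bx_k)\to\ba'\ \text{ on }\Y'_m.
\]
So $(\fv_k)$ is also a slip sequence for $(\ba';\Y'_n,\Y'_m)$. By Lemma \ref{slip},
\[
\delta'_{nm}(\blam)\quad=\quad\lim_{k\to\infty}\blam^{\fv_k}\quad=\quad\delta_{nm}(\blam).
\]
The last assertion follows by induction and Theorem \ref{displacement}(b).
\end{proof}

\begin{example}
In Example \ref{eca}, let $f(\bx):=(-1)^z$ whenever $x_z=1$, and let $f(\bar0):=0$. This is an eigenfunction with eigenvalue $(-1;-1)$. Join the left half of a point which is rich on $(-\infty,0]$ to the right half of a point which is rich on $[1,\infty)$. If their $1$'s have opposite parities, then the resulting defect never disappears under ECA \#18, by Theorem \ref{main}.

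Legibility at time zero would not be enough. Both halves of $\ldots0101\,1010\ldots$ are $f$-legible, with opposite phases, but its image is $\bar0$. Likewise $\Phi(\overline{01})=\bar0$, so the set $\gS\setminus\{\bar0\}$, which \cite{P} offers as an example of $\hA(\Y)$, is not invariant.\hfill$\diamondsuit$
\end{example}

\begin{remark}\label{compare}
Our sets $\hA(\Y)$ contain those constructed in \cite[\S3.2]{P}. That construction starts from points containing, inside $\Y(R)$, a block $\bw$ with $\diam f_\blam([\bw])\leq2\epsilon$. It then intersects over $\epsilon$, $\blam$, $R$, and all preimages under $\Phi$ and $\sigma$, so its points meet our definition. Phases are defined there by evaluating $f_\blam$ at an extension in $\uA$. Points of $\uA$ are regular, so these phases equal ours. Thus Theorem \ref{main} applies to every configuration covered by the original theorem, with the same displacement matrix. The proof of part (a) uses only the properties in Lemma \ref{good}(b), so it also applies to the smaller sets of \cite{P}.\hfill$\diamondsuit$
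\end{remark}

\begin{remark}\label{side}
In \cite{P}, membership in $\hA(\Y_1,\ldots,\Y_N)$ carries one more condition:
\begin{itemize}
\item[$(*)$] For all $R\geq1$, the restriction of $\ba$ to each projective component of $\G_R(\ba)$ extends to a point of $\uA$.
\end{itemize}
It is used there only to show that dislocated domains cannot share a projective component. Under $(*)$, Theorem \ref{displacement}(b) gives the same conclusion: no projective component of $\G_R(\ba)$ contains both $\Y_n(R)$ and $\Y_m(R)$. If these two sets are connected, then each lies in a projective component, so $\ba$ has a projective domain boundary.

We have dropped $(*)$ from both the hypothesis and the conclusion of Theorem \ref{main}. It cannot be kept in the conclusion, because $\Phi$ does not preserve it. In Example \ref{eca}, let $\Y_1:=(-\infty,0]$ and $\Y_2:=[1,\infty)$. For any choice of comeager sets $\uA$, $\hA(\Y_1)$ and $\hA(\Y_2)$, there is a point $\bb\in\uA\cap\hA(\Y_1)$ with $b_{-2}b_{-1}b_0=001$, and a point $\bc\in\uA\cap\hA(\Y_2)$ with $c_1c_2c_3=100$. Let $\ba$ equal $\bb$ on $\Y_1$ and $\bc$ on $\Y_2$. Since $a_0a_1=11$ is inadmissible, each component of $\G_R(\ba)$ with $R\geq1$ lies in $\Y_1$ or $\Y_2$. So $\ba$ satisfies $(*)$.

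Now $\Phi(\ba)$ agrees with $\Phi(\bb)$ on $(-\infty,-1]$ and with $\Phi(\bc)$ on $[2,\infty)$, and it reads $1001$ on $[-1,2]$. It contains no $11$, so all its words of length three are admissible, and $\G_1(\Phi(\ba))=\Z$ is a single projective component. But $1001$ is inadmissible, so $\Phi(\ba)$ violates $(*)$.\hfill$\diamondsuit$
\end{remark}

\subsection*{Conclusion}

Displacements are conserved because slip sequences are. The proof of Theorem \ref{main} never uses the equation $f\circ\Phi=\lambda_0f$, so it applies equally to eigenfunctions of the shift action alone. Two questions suggest themselves.
\begin{enumerate}
\item Slip sequences exist in every shift-transitive subshift, even when the spectrum is trivial. Can they be used to detect persistent defects in weakly mixing subshifts, a case left open in \cite{P}?
\item Is there a similar description of the cohomological invariants in \cite{P2}?
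\end{enumerate}

\end{document}
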